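\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\MB}{M\mathcal B}
\newcommand{\hinf}{H_\infty}
\newcommand{\Sn}{{\Sigma_n}}
\newcommand{\LK}{L_{K(h)}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\newcommand{\forb}{\phi_{\mathrm{orb}}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Sym}{Sym}
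\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}

\title{Product formulas for orbifold genera characterize $\hinf$-orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganter proved a $p$-typical Dijkgraaf-Moore-Verlinde-Verlinde formula
for the symmetric powers of a manifold, for genera that come from an
$\hinf$-map into Morava $E$-theory. We prove a product formula for all
closed orbifolds and all maps of ring spectra, which reduces to hers
for manifolds and $\hinf$-maps. Our main result is the converse of her
theorem. At every prime $p$ and every height $h$, a map of ring spectra
from $MU\ang n$, $MO\ang n$ or $MSp$ into $E_h$ satisfies her formula
if and only if it is an $\hinf$-map, and the coefficient of $t^p$
already decides this. For general Thom spectra the converse is false.
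The proof also extends the $\hinf$-criterion of Ando, Hopkins and
Strickland to all connective covers of $BU$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine the exact range of validity of
the product formula for orbifold genera with values in Morava $E$-theory.

\subsection{Product formulas}
Dijkgraaf, Moore, Verlinde and Verlinde \cite{DMVV} wrote the generating
series for the orbifold elliptic genera of the symmetric powers of a
manifold as the exponential of a sum of Hecke operators. Ganter found a
homotopy theoretic counterpart at every chromatic height. Her theorem
\cite[Theorems 1.5 and 9.2]{G1} says that an $\hinf$-map $\phi$ from a
Thom spectrum into $E_h$ satisfies
\begin{equation}\label{Ganter-Eqn}
  \sum_{n\geq0}\forb(M^n\mmod\Sn)\,t^n
  =\exp\Big[\sum_{k\geq0}T_{p^k}(\phi(M))\,t^{p^k}\Big]
\end{equation}
for closed manifolds $M$. Here the $T_{p^k}$ are Ando's Hecke operators
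\cite{An}, and $\forb$ generalizes the orbifold genus of Ando and French
\cite{AF}.

There are related formulas for quotients by finite groups, due to
Tamanoi for Euler characteristics \cite{Ta} and to Ganter in Tate
$K$-theory \cite{G2}. The exponential relation between symmetric powers
and Hecke operators that underlies (\ref{Ganter-Eqn}) was recently put
into a universal form by Mehrle, Rose and Stapleton \cite{MRS}. We
consider three further questions. May $M$ be an arbitrary orbifold? What
replaces (\ref{Ganter-Eqn}) if $\phi$ is not an $\hinf$-map? For which
$\phi$ is (\ref{Ganter-Eqn}) itself true?

\subsection{The definition of orbifold genus}
Let $\B$ be a connected infinite loop space with an infinite loop map to
$BO$, and let $\MB$ be its Thom spectrum. The $K(h)$-local duality
theorems of Strickland \cite{St} and Ganter were extended to orbifolds by
Cheng \cite{Ch}; a Riemann-Roch formula for orbifold push-forwards in
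this setting is given by Yan \cite{Ya}. By Cheng's theorem, a closed
$d$-dimensional orbifold $X$ with a $\B$-structure has a class
$$\ang X\in\pi_d\LK\MB,$$
and we set $\forb(X)=\phi\ang X$.

The symmetric power $\Sym^nX=X^n\mmod\Sn$ need not inherit a
$\B$-structure. For instance, a transposition acts by $-1$ on the complex
volume form of the square of an $SU$-manifold of odd complex dimension.
Both sides of (\ref{Ganter-Eqn}) therefore require Thom classes for $d$
times the permutation representations. We fix such classes for all $d$
divisible by an even number $r$, and call this choice a \emph{permutation
orientation of period $r$} (cf.\ Definition \ref{perm-Def}). For $MU$ the
choice made in \cite{G1} has $r=2$. Our results hold for every choice.

\subsection{Power operations}
Ando \cite{An} characterized the $\hinf$-maps from $MU$ to $E_h$ by a
norm condition on the coordinate of the formal group; see \cite{Zh} and
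\cite{Re} for generalizations. Ando, Hopkins and Strickland \cite{AHS}
gave the corresponding criterion for $MU\ang{2k}$ with $k\leq3$. Hecke
eigenvalue conditions on characteristic series appear in the work of
Ando, Hopkins and Rezk on $E_\infty$-orientations of $\mathit{tmf}$
\cite{AHR}.

Formula (\ref{Ganter-Eqn}) looks weaker than the $\hinf$-condition for
three reasons. It involves only the sum over all subgroups of a given
order in the formal group. It involves only dimensions divisible by $r$.
Finally, it is an identity in a torsion free ring, tested on bordism
classes, whereas the Morava $K$-theory of the higher connective covers
contains contributions from rationally invisible Eilenberg-MacLane
spaces. We show that for the classical Thom spectra nothing is lost in
any of these three ways.

\subsection{Statement of results}
Hecke operators can be applied to a map $\phi$ instead of to its values.
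We write $T_{p^k}\phi$ for the result (cf.\ Definition \ref{Hecke-Def}).
For $MU$ it is a linear combination of explicit Hirzebruch genera (cf.\
Proposition \ref{explicit-Prop}). The first two questions are answered by
the following theorem (cf.\ Theorem \ref{product-Thm}).

\begin{Thm}\label{A-Thm}
Let $\phi\colon\MB\to E_h$ be any map of ring spectra, and let $X$ be a
closed $\B$-orbifold of dimension divisible by $r$. Then
$$
  \sum_{n\geq0}\forb(\Sym^nX)\,t^n
  =\exp\Big[\sum_{k\geq0}(T_{p^k}\phi)\ang X\,t^{p^k}\Big].
$$
If $\phi$ is an $\hinf$-map, this becomes
\begin{equation}\label{orbifold-Eqn}
  \sum_{n\geq0}\forb(\Sym^nX)\,t^n
  =\exp\Big[\sum_{k\geq0}T_{p^k}(\forb(X))\,t^{p^k}\Big].
\end{equation}
\end{Thm}

A version without denominators holds for every $K(h)$-local target with
a permutation orientation, whether or not it has torsion (cf.\ Theorem
\ref{Newton-Thm}). The geometric step in Theorem \ref{A-Thm} is a formula
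for the fundamental class of $\Sym^nX$. The counting argument that
follows it is Ganter's. Our main theorem answers the third question (cf.\
Section \ref{main-proof-Sec}).

\begin{Thm}\label{main-Thm}
Let $\MB$ be $MU\ang n$ or $MO\ang n$ for some $n\geq1$, or $MSp$. For a
map of ring spectra $\phi\colon\MB\to E_h$, and any permutation
orientation of period $r$, the following are equivalent.
\begin{enumerate}
\item The map $\phi$ is an $\hinf$-map.
\item Formula (\ref{orbifold-Eqn}) holds for all closed $\B$-orbifolds
  of dimension divisible by $r$.
\item The coefficients of $t^p$ on the two sides of (\ref{Ganter-Eqn})
  agree for all closed $\B$-manifolds of dimension divisible by $r$.
\end{enumerate}
\end{Thm}

The list includes $MU$, $MSU$, $MSO$, $MSpin$ and $MString$, and it
contains all the classical Thom spectra named in \cite{G1}. The exponent
$p$ is best possible, since the lower coefficients agree for every
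$\phi$. Some restriction on $\B$ is necessary (cf.\ Section
\ref{counter-Sec}):

\begin{Prop}\label{counter-Prop}
For every $p$ and $h$ there are a Thom spectrum $\MB$ and a map of ring
spectra $\MB\to E_h$ that satisfies (\ref{Ganter-Eqn}) for all closed
$\B$-manifolds of dimension divisible by $r$, but is not an $\hinf$-map.
\end{Prop}

One by-product may be of separate interest (cf.\ Corollary \ref{AHS-Cor}).
For $k\leq3$ it is a form of the criteria of \cite{An} and \cite{AHS}.

\begin{Thm}
For every $k\geq1$, a map of ring spectra $MU\ang{2k}\to E_h$ is an
$\hinf$-map if and only if it commutes with the $p$-th power operation on
the Thom class of the single virtual bundle $(L-1)^k$ over $\CP^\infty$.
\end{Thm}

\subsection{Conventions}
We fix a prime $p$ and a height $h\geq1$, so that
$\pi_*E_h=W\FF_{p^h}\ps{u_1,\dots,u_{h-1}}[u^{\pm1}]$. Ring spectra are
homotopy commutative, and their maps are taken up to homotopy. The
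spaces $BU\ang n$ and $BO\ang n$ are the $(n-1)$-connected covers, and
$L$ is the tautological line bundle. We write
$D_nY=(Y^{\wedge n})_{h\Sn}$, and $\xi_n\colon D_nR\to R$ for the
structure maps of an $\hinf$-ring spectrum \cite{BMMS}. For $R=\MB$, the
map $\xi_n$ is the map of Thom spectra induced by the structure map
$\B^n_{h\Sn}\to\B$ \cite[IX]{LMS}. The functor $D_n$ preserves
$K(h)$-equivalences. Hence a ring map, or an $\hinf$-map, from $\MB$ to
a $K(h)$-local spectrum extends uniquely to a map of the same kind on
$\LK\MB$. We denote the extension by the same letter.

\part{The product formula for arbitrary genera}

\section{Orbifold genera}

\subsection{Fundamental classes}
Our orbifolds are smooth, closed and of pure dimension. They need not be
effective. By a theorem of Pardon \cite{Pa}, each of them has the form
$X=M\mmod G$, where the compact Lie group $G$ acts on the closed manifold
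$M$ with finite stabilizers. Let $X_+$ be the suspension spectrum of the
Borel construction $M_{hG}$ with a disjoint basepoint, and let
$\eps_X\colon X_+\to\Sph$ be the collapse. The Thom spectrum of minus the
tangent bundle $\tau$ is
$$X^{-\tau}=(S^{\mathfrak g}\wedge M^{-\tau})_{hG}.$$
The Pontrjagin-Thom construction for the diagonal of $X$ gives a pairing
$$
 \beta_X\colon X^{-\tau}\wedge X_+
 =(S^{\mathfrak g}\wedge M^{-\tau}\wedge M_+)_{h(G\times G)}
 \longrightarrow(M^{-\tau}\wedge M_+)_{hG}
 \longrightarrow BG_+\longrightarrow\Sph .
$$
The first arrow is the dimension shifting transfer for the diagonal
subgroup of $G\times G$. The second is induced by the evaluation map of
equivariant Atiyah duality.

\begin{Thm}[Cheng {\cite[1.1, 1.3]{Ch}}]
The map $\beta_X$ does not depend on the presentation of $X$. It induces
a perfect pairing between the finitely generated $K(h)_*$-modules
$K(h)_*X^{-\tau}$ and $K(h)_*X_+$.
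\end{Thm}

A spectrum with finitely generated $K(h)$-homology is $K(h)$-locally
dualizable \cite[8.6]{HS}. Thus $\beta_X$ exhibits $X^{-\tau}$ as the
$K(h)$-local dual of $X_+$.

\begin{Def}
The fundamental class $[X]\colon\Sph\to X^{-\tau}$ is the unique map in
the $K(h)$-local category with $\beta_X\circ([X]\wedge1)=\eps_X$.
\end{Def}

For a finite group $G$, the fundamental class of $\mathrm{pt}\mmod G$ is
Strickland's map $\eta_G\colon\Sph\to BG_+$. We abbreviate $\eta_\Sn$ to
$\eta_n$. From \cite{St} (see the proofs of \cite[7.8, 7.16]{G1}) we
have
\begin{equation}\label{eta-Eqn}
 \eta_{G\times H}=\eta_G\wedge\eta_H,\qquad\text{and}\qquad
 \tr\circ\,\eta_G=\eta_H\quad\text{for }H\subseteq G.
\end{equation}
Note that $(\Sym^nX)_+=D_n(X_+)$ and $(\Sym^nX)^{-\tau}=D_n(X^{-\tau})$.

\begin{Prop}\label{fundamental-Prop}
We have $[\Sym^nX]=D_n[X]\circ\eta_n$.
\end{Prop}

\begin{proof}
Let $\theta\colon D_nY\wedge D_nY'\to D_n(Y\wedge Y')$ be the transfer
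for the diagonal of $\Sn\times\Sn$. It is natural in $Y$ and $Y'$. Let
$\eps\colon D_n\Sph\to\Sph$ be the collapse. We claim that
\begin{equation}\label{pairing-Eqn}
  \beta_{\Sym^nX}=\eps\circ D_n\beta_X\circ\theta .
\end{equation}
Present $\Sym^nX$ as $M^n\mmod(G\wr\Sn)$, and factor the diagonal as
$$G\wr\Sn\ \subseteq\ (G\times G)\wr\Sn\ \subseteq\ (G\wr\Sn)\times(G\wr\Sn).$$
Transfers are transitive, and the transfer for the second inclusion is
$\theta$. The homogeneous space of the first inclusion is the $n$-th
power of $(G\times G)/G$. If we embed the latter in a representation
$V$, and its $n$-th power in $V^n$, then the second collapse map is the
$n$-th smash power of the first. So the transfer for the first inclusion
is $D_n$ of the transfer occurring in $\beta_X$. In the same way the
evaluation map of $M^n$ is the $n$-th smash power of that of $M$. This
proves (\ref{pairing-Eqn}).

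Using the naturality of $\theta$ twice, we get
\begin{align*}
 \beta_{\Sym^nX}\circ\big((D_n[X]\circ\eta_n)\wedge1\big)
 &=\eps\circ D_n\big(\beta_X\circ([X]\wedge1)\big)\circ\theta\circ(\eta_n\wedge1)\\
 &=\eps\circ D_n\eps_X\circ\theta\circ(\eta_n\wedge1)\\
 &=\eps\circ\theta\circ(\eta_n\wedge1)\circ D_n\eps_X .
\end{align*}
In the last line $\eps\circ\theta$ is the pairing of
$\mathrm{pt}\mmod\Sn$. The composite is therefore
$\eps\circ D_n\eps_X=\eps_{\Sym^nX}$.
\end{proof}

\subsection{The genus}
A $\B$-structure on a $d$-dimensional orbifold $X$ is a lift to $\B$ of
the map $M_{hG}\to BO$ classifying $d-\tau$. It induces a map
$\nu_X\colon\Sigma^dX^{-\tau}\to\MB$.

\begin{Def}\label{genus-Def}
Put $\ang X=\nu_X\circ\Sigma^d[X]\in\pi_d\LK\MB$. For a map $\phi$ of
ring spectra from $\MB$ to a $K(h)$-local ring spectrum $E$, put
$\forb(X)=\phi\ang X$.
\end{Def}

If $X$ is a manifold, then $\ang X$ is the image of its bordism class.
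For quotients by finite groups, $\forb$ is Ganter's orbifold genus, by
\cite[Theorem 8.4]{G1}.

\subsection{Symmetric powers}
Let $\rho_n$ be the real permutation representation of $\Sn$, so that
$D_nS^d$ is the Thom spectrum of $d\rho_n$.

\begin{Def}\label{perm-Def}
Let $r>0$ be even. A \emph{permutation orientation of $E$ of period $r$}
is a sequence of classes $U_n\in E^{rn}(D_nS^r)$ such that $U_0=1$, the
class $U_1$ is the suspension of $1$, and $U_{i+j}$ restricts to
$U_i\wedge U_j$ on $D_iS^r\wedge D_jS^r$.
\end{Def}

\begin{Exa}\label{perm-Exa}
(a) Any complex orientation of $E$ gives a permutation orientation of
period $2$.

(b) Suppose that the virtual bundles $r(\rho_n-n)$ have $\B$-structures
compatible with sums. Then their $\phi$-Thom classes form a permutation
orientation. For $BU$ one can take $r=2$, which is the convention of
\cite[\S4.3]{G1}, and for $BSp$ one can take $r=4$. A suitable $r$ also
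exists for each connective cover of $BU$ or $BO$. Indeed, $Q_0S^0$ has
finite homotopy groups, so a multiple of the infinite loop map
$Q_0S^0\to BU$ lifts to any given cover.
\end{Exa}

Fix a permutation orientation, and let $d=rs$. The $s$-fold product of
$U_n$ is a Thom class for $d\rho_n$. It gives isomorphisms
\begin{equation}\label{Thom-Eqn}
  E^0(D_n\Sigma^dY)\cong E^{-nd}(D_nY),
\end{equation}
natural in the spectrum $Y$. For a $\B$-orbifold $X$ of dimension $d$,
the class $\phi\circ\xi_n\circ D_n\nu_X$ corresponds under
(\ref{Thom-Eqn}) to a Thom class on $(\Sym^nX)^{-\tau}$. We define
$\forb(\Sym^nX)\in\pi_{nd}E$ to be its value on $[\Sym^nX]$. In the
situation of Example \ref{perm-Exa}(b), $\Sym^nX$ is a $\B$-orbifold, and
this agrees with Definition \ref{genus-Def}.

Let $R$ be an $\hinf$-ring spectrum, $\phi\colon R\to E$ a map of ring
spectra and $v\in\pi_dR$. We write
$$P_n^\phi(v)\in E^{-nd}(B\Sn)$$
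for the class corresponding to $\phi\circ\xi_n\circ D_nv$ under
(\ref{Thom-Eqn}). It is multiplicative in $v$, and
\begin{equation}\label{restrict-Eqn}
 P^\phi_{i+j}(v)|_{B\Sigma_i\times B\Sigma_j}=P_i^\phi(v)\times P_j^\phi(v).
\end{equation}
Proposition \ref{fundamental-Prop} and the naturality of
(\ref{Thom-Eqn}) give the following.

\begin{Cor}\label{sym-Cor}
We have $\forb(\Sym^nX)=\eta_n^*P_n^\phi\ang X$.
\end{Cor}

\section{The product formula}

\subsection{A formula without denominators}
For a spectrum $Y$, consider the commutative ring
$\mathcal H(Y)=\bigoplus_n\pi_0\LK D_nY$. Put $\eta(t)=\sum\eta_nt^n$,
and define $\omega_n\in\pi_0\LK D_n\Sph$ by the identity
$$\sum_{n\geq1}\omega_nt^n=t\,\eta'(t)/\eta(t)$$
in $\mathcal H(\Sph)\ps t$. This is the universal case of the
construction in \cite[\S9.3]{G1}.

\begin{Lem}
If $n$ is not a power of $p$, then $\omega_n=0$.
\end{Lem}

\begin{proof}
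The two inclusions $\Sph\to\Sph\vee\Sph$ and their sum induce ring maps
$\iota_1$, $\iota_2$ and $\nabla$ from $\mathcal H(\Sph)$ to
$\mathcal H(\Sph\vee\Sph)$. The components of $\nabla$ are the transfers
to the subgroups $\Sigma_i\times\Sigma_{n-i}$ \cite[II.1]{BMMS}. By
(\ref{eta-Eqn}) we have $\nabla\eta(t)=\iota_1\eta(t)\cdot\iota_2\eta(t)$,
and hence $\nabla\omega_n=\iota_1\omega_n+\iota_2\omega_n$. So $\omega_n$
is annihilated by the transfer to $\Sigma_i\times\Sigma_{n-i}$ for
$0<i<n$. If $n$ is not a power of $p$, one of these subgroups has index
prime to $p$, and its transfer is split injective.
\end{proof}

\begin{Thm}\label{Newton-Thm}
Let $E$ be a $K(h)$-local ring spectrum with a permutation orientation of
period $r$, let $\phi\colon\MB\to E$ be a map of ring spectra, and let
$X$ be a $\B$-orbifold of dimension divisible by $r$. Then
$$
 n\cdot\forb(\Sym^nX)=\sum_{p^k\leq n}
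 \omega_{p^k}^*P^\phi_{p^k}\ang X\cdot\forb(\Sym^{n-p^k}X).
$$
\end{Thm}

\begin{proof}
By the lemma, $n\eta_n=\sum\omega_{p^k}\eta_{n-p^k}$. By
(\ref{restrict-Eqn}), evaluation of the classes $P_n^\phi\ang X$ is a
ring map $\mathcal H(\Sph)\to\pi_*E$. Now apply Corollary \ref{sym-Cor}.
\end{proof}

\subsection{Hecke operators acting on genera}\label{Hecke-Sec}
From now on $E=E_h$. We use the unit $u$ to identify $E^{2m}(-)$ with
$E^0(-)$. Let $C$ be an algebraic closure of the fraction field of $E^0$.
Choose an isomorphism between $(\QQ_p/\ZZ_p)^h$ and the group of
$C$-valued torsion points of the formal group of $E$. Then every
$\chi\in E^0(BG)$, for finite $G$, has Hopkins-Kuhn-Ravenel character
values $\chi(\alpha)\in C$, indexed by the conjugacy classes of maps
$\alpha\colon\ZZ_p^h\to G$ \cite{HKR}.

The group $\operatorname{Aut}(C/E^0)$ acts on the torsion points through
$\GL_h(\ZZ_p)$. It therefore acts on the set of $\alpha$, and
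$g(\chi(\alpha))=\chi(g\alpha)$. The resulting map
\begin{equation}\label{Galois-Eqn}
 \operatorname{Aut}(C/E^0)\longrightarrow\GL_h(\FF_p)
\end{equation}
is surjective. This holds because the ring of level $p$ structures is a
regular local ring, hence a domain \cite[4.3]{Dr}, and becomes Galois
over $E^0$ with group $\GL_h(\FF_p)$ once $p$ is inverted
\cite[\S6]{HKR}.

The letter $T$ denotes an isomorphism class of finite transitive
$\ZZ_p^h$-sets. It determines a conjugacy class of maps
$\alpha_T\colon\ZZ_p^h\to\Sigma_{|T|}$.

\begin{Def}\label{Hecke-Def}
Let $\phi\colon R\to E$ be a map of ring spectra, with $R$ an
$\hinf$-ring spectrum. For $v\in\pi_dR$ with $r\mid d$, put
$$
 \phi^T(v)=P^\phi_{|T|}(v)(\alpha_T),\qquad
 T_{p^k}\phi=\frac1{p^k}\sum_{|T|=p^k}\phi^T .
$$
For $\phi=\id_E$ we write $\psi_T$ and $T_{p^k}$. These are the
operations of \cite[\S6.5]{G1}.
\end{Def}

\begin{Thm}\label{product-Thm}
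For every map of ring spectra $\phi\colon\MB\to E$ and every
$\B$-orbifold $X$ of dimension divisible by $r$,
$$
 \sum_{n\geq0}\forb(\Sym^nX)\,t^n
 =\exp\Big[\sum_T\frac{\phi^T\ang X}{|T|}\,t^{|T|}\Big].
$$
If $\phi$ is an $\hinf$-map, then $\phi^T\ang X=\psi_T(\forb(X))$.
\end{Thm}

\begin{proof}
We follow \cite[9.1]{G1}. By \cite[7.9]{G1}, we have
$\eta_n^*\chi=\frac1{n!}\sum_\alpha\chi(\alpha)$, summed over all maps
$\alpha\colon\ZZ_p^h\to\Sn$. Suppose that $\alpha$ has $m_T$ orbits of
type $T$. Its centralizer has order $\prod_T|T|^{m_T}m_T!$, and
(\ref{restrict-Eqn}) gives
$P_n^\phi(v)(\alpha)=\prod_T\phi^T(v)^{m_T}$. By Corollary \ref{sym-Cor},
$$
 \forb(\Sym^nX)=\sum_{\sum m_T|T|=n}\ \prod_T\frac1{m_T!}
 \Big(\frac{\phi^T\ang X}{|T|}\Big)^{m_T},
$$
which is the first claim. If $\phi$ is an $\hinf$-map, then
$P_n^\phi=P_n^{\id}\circ\phi$ on $\pi_d\LK\MB$, which gives the second.
\end{proof}

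\subsection{The genera $\phi^T$ as stable operations}
The following construction is standard; compare \cite{Qu} and \cite{An}.
Choose a complex orientation of $E$, with Euler class $x$ and formal
group law $F$. For finite spectra $Y$, the Chern-Dold character
identifies $E^0(Y)\otimes_{E^0}C$ with $H^{\mathrm{ev}}(Y;C)$. It embeds
$E^0(\CP^\infty)=E^0\ps x$ into $C\ps z$, where $z=\log_F(x)$.

Let $|T|=n$. Let $e_T$ be the value at $\alpha_T$ of the Euler class of
the reduced complex permutation representation. Since $T$ is transitive,
$e_T$ is a product of coordinates of non-zero torsion points, and so
$e_T\neq0$. Let $Y$ be a pointed finite complex, and let
$v\in\widetilde R^{2m}(Y)$. Consider the composite
$$
 Y\wedge D_nS^{-2m}\longrightarrow D_n(\Sigma^{-2m}Y)
 \xrightarrow{\ D_nv\ }D_nR\xrightarrow{\ \xi_n\ }R\xrightarrow{\ \phi\ }E,
$$
whose first arrow comes from the diagonal of $Y$. Apply the Thom
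isomorphism of $x$, evaluate at $\alpha_T$, and divide by $e_T^m$. Call
the result
$$\lambda_T^\phi(v)\in\widetilde E^{2m}(Y)\otimes_{E^0}C.$$

\begin{Lem}\label{stable-Lem}
The operation $\lambda^\phi_T$ is natural, additive and multiplicative,
and it commutes with double suspension. Hence it extends to finite
spectra. There is an element $w_T\in C^\times$, independent of $R$ and
$\phi$, such that $\phi^T=w_T^{s}\lambda_T^\phi$ on $\pi_{rs}R$. In
particular $\phi^T$ is a ring homomorphism $\bigoplus_s\pi_{rs}R\to C$.
\end{Lem}

\begin{proof}
Power operations are natural and multiplicative. They are additive
modulo transfers from the subgroups $\Sigma_i\times\Sigma_{n-i}$ with
$0<i<n$, and such transfers vanish at $\alpha_T$ \cite[Theorem D]{HKR}.
The diagonal of $S^2$ pulls the Thom class of the complex permutation
representation back to the suspension of the reduced Euler class. So
$\lambda_T^\phi$ preserves the suspension of $1$ in
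$\widetilde R^2(S^2)$, and by multiplicativity it commutes with double
suspension. Finally, $U_n$ differs from the $x$-Thom class of $r\rho_n$
by a unit of $E^0(B\Sn)$.
\end{proof}

\begin{Prop}\label{explicit-Prop}
Let $R=MU$, and let both $x$ and the $U_n$ be induced by $\phi$. Put
$$f_T(z)=\prod_a(x+_Fa)\in C\ps z,$$
where $a$ runs through the torsion points corresponding to the characters
of $\ZZ_p^h$ that occur in $\mathbb C[T]$. If $M$ is a stably almost
complex manifold of real dimension $2m$ with tangential Chern roots
$z_i$, then
$$\phi^T(M)=e_T^{-m}\int_M\prod_i\frac{e_Tz_i}{f_T(z_i)}.$$
\end{Prop}

\begin{proof}
The power operation in $MU$ takes the Euler class of $L$ to that of
$L\otimes\rho_n$. So $\lambda_T^\phi$ takes it to $f_T(z)/e_T$. Apply the
Riemann-Roch theorem to the multiplicative stable operation
$\lambda_T^\phi$, and note that here $w_T=e_T^{-1}$.
\end{proof}

\begin{Exa}
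Let $h=1$, and let $y\in\ZZ_p$ be such that $1-y$ is a unit. With
$q=e^{-z}$, the orientation $x=(1-y)(1-q)/(1-yq)$ has genus
$\phi(M)=(1-y)^{-m}\chi_{-y}(M)$. For $|T|=n$ the proposition gives
$\phi^T(M)=(1-y)^{-nm}\chi_{-y^n}(M)$. After rescaling $t$, the series
in Theorem \ref{A-Thm} is
$$\exp\Big[\sum_{k\geq0}\chi_{-y^{p^k}}(M)\,\frac{t^{p^k}}{p^k}\Big],$$
the $p$-typical form of Moonen's formula \cite{Mo}. For $|T|=p$ we have
$$
 e_T\,\phi^T(\CP^1)=p\,\frac{1+y^p}{1-y^p},\qquad
 e_T\,\psi_T(\phi(\CP^1))=p\,\frac{1+y}{1-y}.
$$
Thus (\ref{Ganter-Eqn}) fails for $\CP^1$ unless $y^p=y$.
\end{Exa}

\part{The converse}

Fix a map of ring spectra $\phi\colon\MB\to E$. By Theorem
\ref{product-Thm}, both sides of (\ref{Ganter-Eqn}) are congruent to
$\exp(\phi(M)t)$ modulo $t^p$. Every element of $\pi_d\MB$ is the class
of a manifold. So condition (c) of Theorem \ref{main-Thm} is equivalent
to
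\begin{equation}\tag{$*$}
 \sum_{|T|=p}\phi^T(v)=\sum_{|T|=p}\psi_T(\phi(v))
 \qquad\text{for all }v\in\pi_d\MB\text{ with }r\mid d.
\end{equation}
Section \ref{coefficient-Sec} passes from $(*)$ to a statement about Thom
classes over $\CP^\infty$. Section \ref{covers-Sec} passes from there to
the $\hinf$-condition.

\section{The coefficient of $t^p$}\label{coefficient-Sec}

\subsection{Separating the summands}

\begin{Prop}
If $(*)$ holds, then $\phi^T=\psi_T\circ\phi$ on $\pi_d\MB$ for every $T$
of order $p$ and every $d$ divisible by $r$.
\end{Prop}

\begin{proof}
The summands in $(*)$ are homomorphisms from the multiplicative monoid of
homogeneous elements of degree divisible by $r$ to $(C,\cdot)$. Distinct
homomorphisms of this kind are linearly independent, by the
Dedekind-Artin lemma, and $C$ has characteristic zero. Hence for every
$T$ there is a $T'$ with $\phi^T=\psi_{T'}\circ\phi$.

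Suppose that $T'\neq T$, so that $h\geq2$. The transitive sets of order
$p$ correspond to the hyperplanes in $\FF_p^h$. There are at least three
of them, and $\GL_h(\FF_p)$ permutes them doubly transitively. The
stabilizers of $T$ and $T'$ are therefore distinct maximal subgroups, and
together they generate $\GL_h(\FF_p)$. Both of them fix the values of
$\phi^T=\psi_{T'}\circ\phi$, so these values are Galois invariant. Since
(\ref{Galois-Eqn}) is surjective, there is an automorphism $g$ with
$gT'=T$. Then
$\psi_T\circ\phi=g\circ\psi_{T'}\circ\phi=\psi_{T'}\circ\phi=\phi^T$.
\end{proof}

From now on we fix $T$ of order $p$ and write
$$\lambda=\lambda_T^\phi,\qquad\mu=\lambda_T^{\id}\circ\phi .$$

\begin{Cor}\label{zeta-Cor}
If $(*)$ holds, then there is a root of unity $\zeta\in C$ such that
$\lambda=\zeta^j\mu$ on $\pi_{2j}\MB$ for all $j$.
\end{Cor}

\begin{proof}
By the proposition and Lemma \ref{stable-Lem}, $\lambda=\mu$ in degrees
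divisible by $r$. Put $r=2r'$. For $v\in\pi_{2j}\MB$ we get
$\lambda(v)^{r'}=\mu(v)^{r'}$, so $\lambda(v)$ and $\mu(v)$ vanish
together. Where they do not vanish, the ratio $\lambda(v)/\mu(v)$ is
multiplicative in $v$. It depends only on $j$ modulo $r'$, as one sees by
evaluating it on $v^{r'-1}v'$. It is thus a character of a subgroup of
$\ZZ/r'$. Extend this character to $\ZZ/r'$.
\end{proof}

If $r=2$, then $\zeta=1$. For larger $r$ we shall remove $\zeta$ by an
integrality argument.

\subsection{The defect of an orientation}
Let $C_p\subseteq\Sigma_p$ be the image of $\alpha_T$, and put
$$
 \Lambda=E^0(BC_p)=E^0\ps\varpi/([p](\varpi)),\qquad
 A=E^0\ps\varpi/([p](\varpi)/\varpi).
$$
Both rings are local, and both are finite and free over $E^0$. The ring
$A$ is regular, and $A/\varpi=E^0/p$. Evaluation at $\alpha_T$ embeds $A$
into $C$. The map $\Lambda\to E^0\times A$ is injective.

The maps $\phi\circ\xi_p$ and $\xi_p\circ D_p\phi$ restrict to two Thom
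classes on $(\MB^{\wedge p})_{hC_p}$, which is a Thom spectrum over
$\B^p_{hC_p}$. The first is $\tilde\delta$ times the second, for a unique
unit $\tilde\delta\in E^0(\B^p_{hC_p})$.

\begin{Def}
The \emph{defect} of $\phi$ is the pullback of $\tilde\delta$ along the
diagonal,
$$\delta\in E^0(\B\times BC_p)=E^0(\B)\otimes_{E^0}\Lambda .$$
\end{Def}

Since $\phi$ is a ring map, $\tilde\delta$ restricts to $1$ on $\B^p$. In
particular $\delta\equiv1$ modulo $\varpi$. Since $\phi$ and the power
operations are multiplicative, $\delta$ is \emph{group-like}: it is a
unit whose pullback along the addition of $\B$ is $\delta\times\delta$.
The defect of an $\hinf$-map is $1$.

Let $Z$ be a finite product of copies of $\CP^\infty$. We use the letters
$x$ and $z$ for the corresponding lists of variables. Let
$f\colon Z\to\B$ be a map. Its Thom spectrum has a tautological Thom
class $u_f$ in $\MB$-cohomology and an ordinary Thom class $u_H$, both of
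degree zero. Working on finite skeleta, we define power series
$Q_\lambda,Q_\mu\in C\ps z$ with constant term $1$ by
$$\lambda(u_f)=Q_\lambda\cdot u_H,\qquad\mu(u_f)=Q_\mu\cdot u_H .$$
They depend on $f$. By construction, the image of $f^*\delta$ in
$A\ps x\subseteq C\ps z$ is
\begin{equation}\label{delta-Eqn}
  \delta_f=Q_\lambda/Q_\mu .
\end{equation}
Since $\Lambda$ embeds into $E^0\times A$, we have $f^*\delta=1$ if and
only if $\delta_f=1$.

The rational cohomology of a finite spectrum is detected by maps from
spheres. So a natural transformation from $\MB^0(-)$ to
$H^{\mathrm{ev}}(-;C)$ on finite spectra is determined by its effect on
the groups $\pi_{2j}\MB$. Multiplying this effect by $c^j$ multiplies the
component in $H^{2j}$ by $c^j$, and so replaces $Q(z)$ by $Q(cz)$. In the
situation of Corollary \ref{zeta-Cor} we therefore have
\begin{equation}\label{zeta-Eqn}
  Q_\lambda(z)=Q_\mu(\zeta z).
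\end{equation}

The power operation of $E$ gives a ring homomorphism
$\psi\colon E^0\ps x\to A\ps x$ with $\psi(G)\equiv G^p$ modulo $\varpi$.
For $\chi\in E^0(\B)$, let $N_f(\chi)\in A\ps x$ be the image of the
pullback of $\chi$ along
\begin{equation}\label{norm-Eqn}
 Z\times BC_p\xrightarrow{\ f\times1\ }\B\times BC_p
 \longrightarrow\B^p_{hC_p}\longrightarrow\B .
\end{equation}
For $c\in\ZZ_p^\times$, let $\gamma_c$ be the automorphism of the ring
spectrum $E$ induced by the automorphism $[c]$ of the formal group. It
multiplies $\pi_{2j}E$ by $c^j$, and it takes $x$ to $[c](x)$. Let
$\chi_c\in E^0(\B)$ be the ratio of the Thom classes $\gamma_c\phi$ and
$\phi$. It is group-like.

\begin{Lem}\label{Adams-Lem}
For $c\in\ZZ_p^\times$ we have
$$
 Q_\lambda(cz)/Q_\lambda(z)=N_f(\chi_c),\qquad
 Q_\mu(cz)/Q_\mu(z)=\psi(f^*\chi_c).
$$
In particular, both series lie in $A\ps x$.
\end{Lem}

\begin{proof}
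We compute in two ways the effect of replacing $\phi$ by $\gamma_c\phi$.
By the description of $\xi_p$ as a map of Thom spectra, $\lambda(u_f)$
gets multiplied by $N_f(\chi_c)$. By multiplicativity, $\mu(u_f)$ gets
multiplied by $\psi(f^*\chi_c)$.

On the other hand, $\gamma_c$ acts on $E^0(BC_p)$ through an automorphism
of $C_p$, and so it acts trivially on $E^0(B\Sigma_p)$. It therefore
multiplies $\widetilde E^0(S^{2j}\wedge B\Sigma_{p+})$ by $c^j$. Hence
$\lambda$ gets multiplied by $c^j$ on $\pi_{2j}\MB$. The same is true of
$\mu$, because $\psi\colon E^0\to A$ is the identity on $\ZZ_p$. So
$Q_\lambda(z)$ and $Q_\mu(z)$ are replaced by $Q_\lambda(cz)$ and
$Q_\mu(cz)$.
\end{proof}

\subsection{Removing the root of unity}

\begin{Lem}\label{measure-Lem}
Let $G\in C\ps z$ be a non-constant series in one variable, and let
$\zeta\in C$ be a root of unity. If $G(z)$ and $G(\zeta z)$ both lie in
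$A\ps x$, then $\zeta\in\ZZ_p$.
\end{Lem}

\begin{proof}
Extend the $\varpi$-adic valuation of $A$ to $C$, and let $\mathcal O$ be
the valuation ring of the completion. It is $p$-complete and strictly
henselian. Since $A/\varpi=E^0/p$, the formal group law $F$ has height
one over the residue field. Over $\mathcal O$ it is therefore isomorphic
to the multiplicative group. That is, $\mathcal O\ps x=\mathcal O\ps{e^{bz}-1}$
for some $b\in\mathcal O^\times$. By Mahler's theorem there are
$\mathcal O$-valued measures $m_1$ and $m_2$ on $\ZZ_p$ with
$$G(z)=\int e^{bsz}\,dm_1(s),\qquad G(\zeta z)=\int e^{bsz}\,dm_2(s).$$
Comparing coefficients, we find
$$\int P(\zeta s)\,dm_1(s)=\int P(s)\,dm_2(s)$$
for all polynomials $P$. On a compact subset of a non-archimedean valued
field, the polynomials are uniformly dense in the continuous functions
\cite{Ka}. So the equation holds for all continuous $P$ on
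$\ZZ_p\cup\zeta\ZZ_p$.

If $\zeta\notin\ZZ_p$, then $\ZZ_p\cap\zeta\ZZ_p=\{0\}$. For $j\geq1$ we
may then take $P(s)=s^j$ on $\ZZ_p$ and $P=0$ on $\zeta\ZZ_p$. This shows
that $\int s^jdm_2=0$ for all $j\geq1$. So $G$ is constant, a
contradiction.
\end{proof}

The last step of the next proof is modelled on Ando's argument for the
uniqueness of norm coherent coordinates \cite{An}.

\begin{Prop}\label{torus-Prop}
Let $\B=BU\ang{2k}$, with an arbitrary infinite loop map to $BO$. If
$(*)$ holds, then $f^*\delta=1$ for every $f\colon\CP^\infty\to\B$.
\end{Prop}

\begin{proof}
Let $\zeta$ be as in Corollary \ref{zeta-Cor}. Assume that
$\delta_f\neq1$ for some $f\colon\CP^\infty\to\B$. By (\ref{delta-Eqn})
and (\ref{zeta-Eqn}), the corresponding series $Q_\mu$ is not constant.
Neither is
$$G(z)=Q_\mu((1+p)z)/Q_\mu(z).$$
By Lemma \ref{Adams-Lem} and (\ref{zeta-Eqn}), both $G(z)$ and
$G(\zeta z)$ lie in $A\ps x$. So $\zeta\in\ZZ_p^\times$ by Lemma
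\ref{measure-Lem}.

We may therefore put $\chi=\chi_\zeta$. Now let $f\colon Z\to\B$ vary
over all maps from finite products of copies of $\CP^\infty$. Lemma
\ref{Adams-Lem}, (\ref{delta-Eqn}) and (\ref{zeta-Eqn}) give
\begin{equation}\label{contraction-Eqn}
 \psi(f^*\chi)=\delta_f(z),\qquad N_f(\chi)=\delta_f(\zeta z).
\end{equation}
The substitution $z\mapsto\zeta z$ is the $A$-algebra automorphism
$x\mapsto[\zeta](x)$ of $A\ps x$. We show by induction on $m\geq1$ that
$f^*\chi\equiv1$ modulo $p^m$ for all $f$.

Reducing the first equation of (\ref{contraction-Eqn}) modulo $\varpi$
gives $(f^*\chi)^p=1$ in the domain $(E^0/p)\ps x$. This proves the case
$m=1$.

For the inductive step, regard $f$ as an element of $ku^{2k}(Z)$. The map
(\ref{norm-Eqn}) is the transfer of $f$ along the covering
$Z\times EC_p\to Z\times BC_p$, that is, the product of $f$ with the
regular representation of $C_p$. It is thus the restriction of
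$$f'=f\cdot(1+L+\dots+L^{p-1})\colon Z\times\CP^\infty\longrightarrow\B .$$
By the inductive hypothesis we can write $f^*\chi=1+p^m\Gamma(x)$ and
$f'^*\chi=1+p^m\Gamma'(x,x')$. Since $\chi$ is group-like,
$$1+p^m\Gamma'(x,0)=(f^*\chi)^p\equiv1\pmod{p^{m+1}}.$$
As $p\in\varpi A$, it follows that $N_f(\chi)=1+p^m\Gamma'(x,\varpi)$ is
congruent to $1$ modulo $p^m\varpi$. By (\ref{contraction-Eqn}), so is
$\psi(f^*\chi)=1+p^m\psi(\Gamma)$. Hence $\psi(\Gamma)\equiv0$ modulo
$\varpi$. This means that $\Gamma^p\equiv0$ modulo $p$, and so $p$
divides $\Gamma$.

We conclude that $f^*\chi=1$, and hence $\delta_f=1$, for all $f$. This
contradicts our assumption.
\end{proof}

\section{Connective covers}\label{covers-Sec}

\subsection{A criterion in terms of the defect}
Let $\m$ and $\n$ be the maximal ideals of $E^0$ and $\Lambda$. Call a
space $Y$ \emph{even} if $K(h)_*Y$ is concentrated in even degrees. In
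this case the $E$-module $\LK(E\wedge Y_+)$ is the localization of a
wedge of copies of $E$ \cite[\S8]{HS}. Its group $\pi_0$, written
$E_0^\vee Y$, is a completed free module, with dual $E^0(Y)$. We put
$$K_0Y=E_0^\vee Y/\m,\qquad K^0(Y)=E^0(Y)/\m .$$
These are the two-periodic Morava $K$-groups of $Y$ over $\FF_{p^h}$.
Call $Y$ \emph{reduced} if it is even and the ring $K^0(Y)$ has no
non-zero nilpotent elements.

\begin{Prop}\label{criterion-Prop}
If $\B$ is reduced and $\delta=1$, then $\phi$ is an $\hinf$-map.
\end{Prop}

\begin{proof}
Write $\LK(E\wedge\B_+)$ as the localization of $\bigvee_IE$, and let
$e_i\in E^0(\B)$ be the projections. Form the $p$-th smash power over $E$
and take homotopy orbits. This gives
$$E^0(\B^p_{hC_p})\cong\prod_{i\in I}\Lambda\ \times\ \prod E^0,$$
where the second product runs over the free $C_p$-orbits in $I^p$. The
$i$-th factor $\Lambda$ is generated by the external power of $e_i$, and
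the other factors are generated by transfers.

The element $\tilde\delta-1$ restricts to zero on $\B^p$, so it lies in
the first product. On that product, pullback along the diagonal is a
$\Lambda$-linear map
$$\Phi\colon\prod_I\Lambda\longrightarrow E^0(\B)\otimes_{E^0}\Lambda\cong\prod_I\Lambda .$$
Modulo $\n$, it sends $(c_i)$ to
$\sum c_ie_i^p=\big(\sum c_i^{1/p}e_i\big)^p$, where the sums converge in
the linearly compact ring $K^0(\B)$. Since $\B$ is reduced, $\Phi$ is
injective modulo $\n$. It is then injective on each quotient of the
$\n$-adic filtration, and hence injective. As
$\Phi(\tilde\delta-1)=\delta-1=0$, we get $\tilde\delta=1$.

The rest is McClure's reduction \cite[VIII.7]{BMMS}. The equation
$\phi\circ\xi_n=\xi_n\circ D_n\phi$ can be checked on a Sylow
$p$-subgroup of $\Sn$, which is a product of iterated wreath products of
$C_p$. There the $\hinf$-axioms express $\xi_n$ in terms of the product
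and of the restriction of $\xi_p$ to $C_p$. The map $\phi$ commutes with
both.
\end{proof}

\begin{Lem}\label{rigidity-Lem}
Let $Y$ be even, and let $g\colon Y\to Y$ be a map that is injective on
$K^0(Y)$. Let $G\in E^0(Y)\otimes_{E^0}\Lambda$ be congruent to $1$
modulo $\n$. Suppose that
$$\prod_{i=0}^s\big((g^*)^iG\big)^{a_i}=1,$$
where $a_s=1$ and the integers $a_0,\dots,a_{s-1}$ are divisible by $p$.
Then $G=1$.
\end{Lem}

\begin{proof}
Suppose that $G\equiv1$ modulo $\n^m$. The factors with $i<s$ are then
congruent to $1$ modulo $\n^{m+1}$, and hence so is $(g^*)^sG$. The map
$g^*$ is injective on $K^0(Y)\otimes\n^m/\n^{m+1}$, so $G\equiv1$ modulo
$\n^{m+1}$.
\end{proof}

\subsection{The complex case}
We use the following known computations. Cokernels are taken in the
abelian category of bicommutative Hopf algebras.

\begin{Thm}\label{known-Thm}
\begin{enumerate}
\item \textup{(Ravenel-Wilson \cite{RW}; for all primes see
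  \cite[\S2]{HL}.)} For $q\geq2$ the space $K(\ZZ,q)$ is even. Its ring
  $K^0$ is a power series ring, possibly in no variables, on which the
  self-map $p$ of $K(\ZZ,q)$ acts injectively. If $\pi$ is finitely
  generated and $q\geq h+2$, then $K(\pi,q)$ is $K(h)$-acyclic.
\item \textup{(Ravenel-Wilson-Yagita \cite[\S2]{RWY}; see also
  \cite{KW}.)} The spaces $BU\ang{2k}$ are even. For $k\geq2$, the
  covering map identifies $K(h)_*BU\ang{2k}$ with the cokernel of
  $$K(h)_*K(\ZZ,2k-1)\longrightarrow K(h)_*BU\ang{2k+2}.$$
\item \textup{(Kitchloo-Laures \cite{KL}, Kitchloo-Laures-Wilson
  \cite{KLW}.)} Let $p=2$ and $h\leq2$. Then
  $K(h)_*BSU\to K(h)_*BSpin$ is surjective. The space $BO\ang8$ is even,
  and the covering map identifies $K(h)_*BSpin$ with the cokernel of
  $K(h)_*K(\ZZ,3)\to K(h)_*BO\ang8$.
\end{enumerate}
\end{Thm}

Let $f_k\colon\CP^\infty\to BU\ang{2k}$ be the $k$-th power of
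$L-1\in ku^2(\CP^\infty)$.

\begin{Prop}\label{cover-Prop}
Let $k\geq1$. The space $BU\ang{2k}$ is reduced. If
$G\in E^0(BU\ang{2k})\otimes_{E^0}\Lambda$ is group-like, congruent to
$1$ modulo $\n$, and satisfies $f_k^*G=1$, then $G=1$.
\end{Prop}

\begin{proof}
An even space $Y$ is reduced if and only if the Verschiebung of the
coalgebra $K_0Y$ is surjective. For $BU$, $BSU$ and $K(\ZZ,q)$ this
holds, since their rings $K^0$ are power series rings. Suppose that it
holds for $BU\ang{2k}$, with $k\geq2$. The image of the Verschiebung in
$K_0BU\ang{2k+2}$ is a Hopf subalgebra. It contains the image of
$K_0K(\ZZ,2k-1)$, and it maps onto $K_0BU\ang{2k}$. By Theorem
\ref{known-Thm}(b) it is everything. This proves the first claim.

Since $G$ is group-like, its Chern-Dold character has the form
$\exp(\sum_{j\geq k}c_j\ch_j)$ with $c_j\in\Lambda\otimes\QQ$. The class
$f_k^*\ch_j$ is the term of degree $j$ in $(e^z-1)^k$, which is non-zero
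for all $j\geq k$. So all $c_j$ vanish. If $k\leq2$, then $BU\ang{2k}$ has
only even cells, and it follows that $G=1$.

Let $k>2$. We show that $G$ descends to $BSU$. Write $Y'\to Y$ for the
map $BU\ang{2k}\to BU\ang{2k-2}$, and $W=K(\ZZ,2k-3)$ for its fibre. The
restriction $G_W$ of $G$ to $W$ is group-like, so $p^*G_W=G_W^p$. By
Lemma \ref{rigidity-Lem} and Theorem \ref{known-Thm}(a), we have $G_W=1$.
Thus $G$ is a map of $E^0$-algebras
$$E_0^\vee Y'\otimes_{E_0^\vee W}E^0\longrightarrow\Lambda .$$
For each $m$, consider the map
$$
 \big(E_0^\vee Y'\otimes_{E_0^\vee W}E^0\big)/\m^m
 \longrightarrow E_0^\vee Y/\m^m .
$$
It is an isomorphism modulo $\m$ by Theorem \ref{known-Thm}(b), and its
target is free over $E^0/\m^m$. So it is an isomorphism. Since $\Lambda$
is complete, $G$ is the pullback of a group-like element on $Y$. That
element is congruent to $1$ modulo $\n$, because $K_0Y'\to K_0Y$ is
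surjective.

The descent did not use the condition on $f_k^*G$, so we can repeat it.
We find that $G$ is the pullback of a group-like element $G'$ on $BSU$
with $G'\equiv1$ modulo $\n$. The Chern-Dold character of $G$ is trivial,
so that of $G'$ is $\exp(\sum_{j=2}^{k-1}c_j'\ch_j)$. Hence
$\log f_2^*G'$ is a linear combination of $z^2,\dots,z^{k-1}$. It is
annihilated by $\prod_{j=2}^{k-1}(g^*-p^j)$, where $g$ is the self-map
$p$ of $\CP^\infty$. Lemma \ref{rigidity-Lem} gives $f_2^*G'=1$. By the
case $k=2$ we get $G'=1$.
\end{proof}

\begin{Cor}\label{AHS-Cor}
Let $\B=BU\ang{2k}$ with $k\geq1$. Then $\phi$ is an $\hinf$-map if and
only if $f_k^*\delta=1$.
\end{Cor}

\begin{proof}
Apply Proposition \ref{cover-Prop} to $G=\delta$, and then Proposition
\ref{criterion-Prop}.
\end{proof}

\subsection{The real and symplectic cases}

\begin{Lem}\label{height-Lem}
Let $p=2$. If there is a map of ring spectra $MO\ang n\to E_h$, then
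$n\geq3$ and $h\leq2$.
\end{Lem}

\begin{proof}
Put $m=1$ if $n\leq2$, and $m=3$ otherwise. We have to rule out
$h\geq m$. If $h\geq m$, then $K(m)\wedge E_h\neq0$, so there is a map of
spectra $E_h\to K(m)$ that preserves the unit. Hence the universal bundle
over $BO\ang n$ is $K(m)$-orientable.

For $n>8$, the fibre of $BO\ang n\to BO\ang8$ is a $6$-connected finite
Postnikov system, and it is $K(3)$-acyclic by Theorem \ref{known-Thm}(a).
So $MO\ang n\to MO\ang8$ is a $K(3)$-equivalence. It follows that all
oriented bundles (if $m=1$) or all string bundles (if $m=3$) are
$K(m)$-orientable. The first differential in the Atiyah-Hirzebruch
spectral sequence for $K(m)$ is given by the Milnor primitive $Q_m$.
Thus $Q_m$ annihilates the mod $2$ Thom classes of these bundles.

Now consider the real regular representation of $V=(\ZZ/2)^{m+1}$. Its
total Stiefel-Whitney class is $\prod_{a\in V^*}(1+a)$, whose components
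are the Dickson invariants. They vanish in positive degrees below $2^m$.
So the representation is oriented. For $m=3$ it is string, because
$p_1/2$ reduces to $w_4$ and $H^4(BV;\ZZ)$ embeds into $H^4(BV;\FF_2)$.
The operation $Q_m$ multiplies the Thom class by
$\sum_{a\in V^*}a^{2^{m+1}-1}$. If $a_0,\dots,a_m$ is a basis of $V^*$,
then the monomial $a_0a_1^2\cdots a_m^{2^m}$ occurs only in the summand
with $a=a_0+\dots+a_m$, where its coefficient is $1$. So the sum is not
zero, a contradiction.
\end{proof}

\begin{Prop}\label{real-Prop}
Let $\B$ be $BSp$ or $BO\ang n$, and suppose that there is a map of ring
spectra $\MB\to E_h$. Then for some $k\geq1$ there is an infinite loop
map $BU\ang{2k}\to\B$ that is surjective in $K(h)$-homology.
\end{Prop}

\begin{proof}
The map $BU\to BSp$ is surjective in integral homology, and both spaces
have only even cells. If $p$ is odd, take the realification
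$BU\ang n\to BO\ang n$. Its composite with complexification is
multiplication by $2$ on $BO\ang n$, which is a $p$-local equivalence.

Let $p=2$. By Lemma \ref{height-Lem}, $n\geq3$ and $h\leq2$. For $n=3,4$
the claim is part of Theorem \ref{known-Thm}(c). The realification
$BU\ang6\to BO\ang8$ covers $BSU\to BSpin$. It is an equivalence on the
fibres $K(\ZZ,3)$, since $p_1/2$ pulls back to $-c_2$. By Theorem
\ref{known-Thm}(b) and (c) it is surjective in $K(h)$-homology. This
settles $5\leq n\leq8$. For $n>8$, the maps $BU\ang n\to BU\ang6$ and
$BO\ang n\to BO\ang8$ are $K(h)$-equivalences by Theorem
\ref{known-Thm}(a).
\end{proof}

\section{The characterization of $\hinf$-orientations}

\subsection{The classical Thom spectra}\label{main-proof-Sec}

\begin{proof}[Proof of Theorem \ref{main-Thm}]
Theorem \ref{product-Thm} shows that (a) implies (b), and (c) is a
special case of (b). Assume (c), that is, $(*)$.

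Choose an infinite loop map $g\colon BU\ang{2k}\to\B$ that is surjective
in $K(h)$-homology. In the complex case we take the identity, and
otherwise we use Proposition \ref{real-Prop}. Then $\B$ is even, and
$g^*$ is injective on $K^0$. By Proposition \ref{cover-Prop}, $\B$ is
reduced. Filtering by the powers of $\n$, we see that $g^*$ is also
injective on $E^0(\B)\otimes_{E^0}\Lambda$.

Regard $BU\ang{2k}$ as a space over $BO$ by means of $g$. The map $Mg$ of
Thom spectra is an $\hinf$-map. So $\phi\circ Mg$ satisfies $(*)$, and its
defect is $g^*\delta$. Proposition \ref{torus-Prop} gives
$f_k^*g^*\delta=1$, and Proposition \ref{cover-Prop} then gives
$g^*\delta=1$. Hence $\delta=1$. By Proposition \ref{criterion-Prop},
$\phi$ is an $\hinf$-map.
\end{proof}

\subsection{General Thom spectra}\label{counter-Sec}

\begin{proof}[Proof of Proposition \ref{counter-Prop}]
We first find a complex orientation $\phi_0\colon MU\to E$ with
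$f_1^*\delta\neq1$. Replacing the Euler class $x$ by $x(1+px)$ multiplies
$\delta_{f_1}$ by
$$\frac{\prod_{i=0}^{p-1}\big(1+p\,(x+_F[i](\varpi))\big)}{1+p\,\psi(x)}.$$
Modulo $p\varpi$, the numerator is $1$ and the denominator is $1+px^p$.
The factor is therefore not $1$, and at least one of the two orientations
can serve as $\phi_0$.

Let $\B=Q(B\ZZ/p^\infty)$. Map it to $BU$ by the infinite loop map that
extends
$$B\ZZ/p^\infty\longrightarrow\CP^\infty\xrightarrow{\ f_1\ }BU,$$
and let $\phi$ be the restriction of $\phi_0$ to $\MB$. The first arrow
is an isomorphism in $E$-cohomology. So the defect of $\phi$ is not $1$,
and $\phi$ is not an $\hinf$-map.

On the other hand, $\B$ has the rational homology of a point. Hence
$\pi_0\MB=\ZZ$, and $\pi_d\MB$ is a torsion group for $d>0$. There is thus
only one ring homomorphism from $\bigoplus_s\pi_{rs}\MB$ to $C$. By Lemma
\ref{stable-Lem}, $\phi^T=\psi_T\circ\phi$ on this ring for every $T$.
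Theorem \ref{product-Thm} now gives (\ref{Ganter-Eqn}).
\end{proof}

\end{document}
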